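\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\mc}{\mathcal}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\val}{\mathrm{val}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\title{Small tree grammars and small circuits from one splitting rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given for the following theorem of Ganardi, Hucke, Je\.z, Lohrey and Noeth:
from a tree of size $n$ with $\sigma$ different labels of bounded rank one can compute, in linear time
and alternatively in logspace, a tree straight-line program of size $O\big(\frac{n}{\log_\sigma n}\big)$
and depth $O(\log n)$. We split the tree recursively into trees and contexts, as in Brent's depth
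reduction for formulas, and take one nonterminal for each distinct part. The bounds on size, depth and
running time all come from one inequality: the number $2\lfloor \log |p| \rfloor + \rank(p)$ of a part $p$
decreases with every split. The grammar is monadic by construction, so the transformation of
arithmetical formulas with $m$ variables into circuits of size $O\big(\frac{n \cdot \log m}{\log n}\big)$
and depth $O(\log n)$ follows directly. The time and space bounds also hold for labels of unbounded rank.
\end{abstract}

\section{Introduction}

\noindent
{\bf Grammar-based string compression.}
A string can be stored as a context-free grammar that derives this string and no other.
For a string of length $n$ over $\sigma \geq 2$ letters, size $O\big(\frac{n}{\log_\sigma n}\big)$ always suffices.
The {\sf BiSection} algorithm \cite{KYNC00} shows why. It cuts the string in two, continues with both
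parts, and uses the same nonterminal for equal parts. Long parts are rare because parts of about the same length
hardly overlap, and short parts are rare, up to equality, because there are few short strings.

\medskip
\noindent
{\bf Grammar-based tree compression.}
The corresponding grammars for ranked trees are the {\em tree straight-line programs} (TSLPs) \cite{BLM08}.
Ganardi, Hucke, Je\.z, Lohrey and Noeth \cite{GHJLN17}, extending \cite{HLN14}, proved that every tree of size $n$ with
$\sigma$ labels of bounded rank has a TSLP in Chomsky normal form of size $O\big(\frac{n}{\log_\sigma n}\big)$ and depth $O(\log n)$,
and that such a TSLP can be found in logspace and, alternatively, in linear time.
Their logspace algorithm {\sf TreeBiSection} produces parts with up to three holes (for binary trees) and has to
interleave balanced with unbalanced splits. Its analysis rests on a separate theorem about
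the minimal dags of weakly balanced trees. For linear time they introduce a second algorithm, {\sf BU-Shrink}, which
is run twice before {\sf TreeBiSection} is applied.

In this paper we show that the argument for strings carries over to trees almost unchanged.
Our parts have at most one hole, which is counted by their rank. From a part $p$ we remove the lowest node whose subtree
contains more than half of $p$ and also the hole, if there is one. Each remaining part has at most half the size of $p$,
or it has no hole while $p$ has one. So the {\em level}
\[
  \ell(p) = 2 \lfloor \log |p| \rfloor + \rank(p)
\]
decreases (Lemma~\ref{lem-level}). This bounds the depth. It also shows that parts of the same level are disjoint, so that
at most $2n/2^j$ parts have a size in $[2^j, 2^{j+1})$. The sum of these numbers over all $j$ from about $\log\log_\sigma n$ upwards
bounds the size of the grammar. Their sum with weights $j+1$, the cost of a binary search for the node to be removed, bounds the running time.

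The full statement is Theorem~\ref{thm-main}. If the labels have rank at most $r$, it gives
size $O\big(\frac{r \cdot n}{\log_\sigma n}\big)$ and depth $O(r \cdot \log n)$, in time $O(n)$ or in logspace, with constants independent of $r$.
For constant $r$ this is the theorem of \cite{GHJLN17}. For growing $r$ it contains, and slightly improves, the bounds given there,
where logspace, as well as linear time together with small depth, are obtained only for constant $r$.

\medskip
\noindent
{\bf Transforming formulas into circuits.}
The main application in \cite{GHJLN17} turns an arithmetical formula of size $n$ with $m$ variables into a circuit of
size $O\big(\frac{n \cdot \log m}{\log n}\big)$ and depth $O(\log n)$. There, the TSLP first has to be made monadic, which for logspace takes
a further construction. Our TSLP is monadic from the start, and Section~\ref{sec-circuits} reads off the circuit.

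\medskip
\noindent
{\bf Related work.}
Several other proofs of the theorem or of its variants are known. Ganardi and Lohrey \cite{GL19} combine two forms of
tree contraction and reach $\mathsf{TC}^0$ for trees given as terms, a complexity bound that we do not claim.
For top dags \cite{BGLW15}, a related formalism for unranked trees, the same size and depth were obtained in linear time
by Lohrey, Reh and Sieber \cite{LRS17}, who adapt {\sf BU-Shrink}, and by Dudek and Gawrychowski \cite{DG18}, who
delay the merging of large clusters. The latter is the shortest earlier argument that we know. It
builds on the merging procedure and the charging argument of \cite{BGLW15}, adds an induction over the
rounds, and does not address logspace. Logarithmic depth can also be imposed on a small TSLP afterwards, by the
balancing theorem of Ganardi, Je\.z and Lohrey \cite{GJL21}. None of these results is used below.

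The tools that we do use are classical. The split is essentially that of Brent \cite{Brent74}, whose induction treats
expressions with and without a distinguished leaf side by side; for a part without a hole it is
a split at a centroid. Counting small and large parts separately comes from \cite{KYNC00,GHJLN17}.
Rounded logarithms of sizes are a familiar potential, see for instance \cite{GJL21}.
Searching along heavy paths is the idea behind the linear time centroid decomposition of Brodal et al.\ \cite{BFPO01},
and we recognize equal parts as in the tree isomorphism test of \cite{AHU74}.
Our contribution is the observation that Brent's split, without any preprocessing or postprocessing other than sharing,
already meets all bounds of the theorem, and that the level proves this.

\section{Computational models}\label{sec-models}

Logarithms without a base are binary. Running times refer to a RAM with words of $O(\log n)$ bits, where $n$ is the size
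of the input tree, and a node label occupies $O(1)$ words. The only result that we quote is radix sort \cite[Section~3.2]{AHU74}:
nonempty strings of total length $L$ over the alphabet $\{0,\ldots,b-1\}$ can be sorted lexicographically in time $O(L+b)$.

Logspace computations have a read-only input, a write-only output and $O(\log n)$ bits of working memory; they are closed under composition.
A subtree can be traversed in preorder with a constant number of node pointers. In particular, subtree sizes and the
ancestor relation are available in logspace. Every node counts as its own ancestor.

\section{Trees and Tree Straight-Line Programs}\label{sec-trees}

Trees are finite, rooted and ordered. Each node carries a symbol, whose {\em rank} is the number of children of the node.
There are three kinds of symbols: terminals, nonterminals, and the parameters $x_1, x_2, \ldots$ of rank zero. We write $x$ for $x_1$.
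A {\em pattern} $p$ of rank $k = \rank(p)$ is a tree whose parameters, read from left to right, are $x_1, \ldots, x_k$.
Its {\em size} $|p|$ is the number of nodes that do not carry a parameter, and $p[w]$ is its subtree rooted at the node $w$.
A pattern $p$ of rank one is a {\em context}, and $p(q)$ arises from $p$ by substituting $q$ for $x$.
A {\em fragment} is a pattern of rank zero or one that has no nonterminals and is different from $x$.

\begin{lemma}\label{lem-count}
For every real $k > 0$ there are at most $2(\sigma+1)^{2k}$ fragments of size at most $k$ over a given set of $\sigma$ terminals.
\end{lemma}

\begin{proof}
Since labels determine ranks, a fragment $p$ is determined by its labels in preorder.
They form a string of length at most $|p|+1 \leq 2|p| \leq 2k$ over $\sigma+1$ letters.
\end{proof}

A {\em tree straight-line program (TSLP)} $\mc G$ consists of finitely many nonterminals, among them a start nonterminal $S$ of rank zero,
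and exactly one rule $A(x_1,\ldots,x_k) \to p$ for each nonterminal $A$, where $A$ and the pattern $p$ both have rank $k$.
The relation ``$B$ occurs in the right-hand side for $A$'' must be acyclic. Rewriting $S$ with the rules thus leads to a unique tree
$\val(\mc G)$ of terminals. The {\em size} of $\mc G$ is the sum of the sizes of its right-hand sides. Its {\em depth} is the largest
number of nonterminals on a path of the above relation that starts in $S$.
The TSLP is {\em monadic} if no nonterminal has rank greater than one. It is in {\em Chomsky normal form} if each rule has one of the shapes
\begin{align}
 A(x_1,\ldots,x_k) &\to f(x_1,\ldots,x_k), \label{eq-cnf1}\\
 A(x_1,\ldots,x_k) &\to B(x_1,\ldots,x_{i-1},C(x_i,\ldots,x_j),x_{j+1},\ldots,x_k) \label{eq-cnf2}
\end{align}
with a terminal $f$ and nonterminals $B,C$ (where $j=i-1$ if $C$ has rank zero). In this case the depth is that of the derivation tree.
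As in \cite{GHJLN17}, parameters are neither counted nor stored: the rule \eqref{eq-cnf2} is given by $A$, $B$, $C$ and $i$.

\section{Constructing a small TSLP for a tree}\label{sec-main}

Throughout this section, $t$ is a tree of size $n \geq 2$ whose labels are terminals. It has at most $\sigma$ different labels,
where $\sigma \geq 2$, and each has rank at most $r$. The constants in the $O$-notation do not depend on $\sigma$ or $r$.

\subsection{TreeSplit}\label{sec-split}

Call a node $w$ of a fragment $p$ {\em large} if
\[
  |p[w]| > |p|/2 \qquad\text{and}\qquad \rank(p[w]) = \rank(p).
\]
The root is large, ancestors of large nodes are large, and two large nodes cannot have disjoint subtrees.
So the large nodes form a path that starts at the root. Its last node $w$ is the {\em split node} of $p$.
It carries a terminal $f$, say of rank $d$, and we can write
\begin{equation}\label{eq-split}
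   p = p_0(f(p_1,\ldots,p_d)),
\end{equation}
where $p_0$ is obtained from $p$ by replacing $p[w]$ with $x$. If $p$ has a parameter, then it lies in $p[w]$. Hence $p_0$ is a context,
and each of $p_0,\ldots,p_d$ is $x$ or a fragment. Those that are fragments are the {\em factors} of $p$.
The {\em level} of a fragment is $\ell(p) = 2\lfloor \log |p| \rfloor + \rank(p)$.

\begin{lemma}\label{lem-level}
If $q$ is a factor of $p$, then $\ell(q) < \ell(p)$.
\end{lemma}

\begin{proof}
Since the split node is large and its children are not, we have $|q| \leq |p|/2$ or $\rank(q) < \rank(p)$.
In the first case, the first summand of the level drops by at least two and the second grows by at most one.
In the second case, the second summand drops and the first does not grow.
\end{proof}

The algorithm {\sf TreeSplit} splits $t$ according to \eqref{eq-split} and then, recursively, every factor.
The nodes of the recursion tree are called {\em pieces}. So a piece is an occurrence of a fragment in $t$, and different
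pieces may be copies of the same fragment.

The output $\mc G_t$ has one nonterminal $A_p$, of the same rank as $p$, for each fragment $p$ that occurs as a piece.
The start nonterminal is $A_t$. Let $\hat p$ stand for $A_p$ or $A_p(x)$, according to the rank of $p$, and let $\hat x = x$.
The rule for $A_p$ is a copy of \eqref{eq-split}:
\begin{equation}\label{eq-rule}
   \hat p \;\to\; \hat p_0(f(\hat p_1,\ldots,\hat p_d)).
\end{equation}
It depends only on $p$ and not on its occurrence. By induction on $|p|$, the nonterminal $A_p$ derives $p$.
Thus $\mc G_t$ is a monadic TSLP with $\val(\mc G_t) = t$.

\begin{example}\rm
For $t = b(a,b(a,b(a,b(a,b(a,a)))))$ the split node is the third $b$-node, and the factors are $b(a,b(a,x))$, $a$ and $b(a,b(a,a))$.
The eleven pieces give five rules:
\[
 S \to B(b(E,C)), \quad B(x) \to b(E,D(x)), \quad C \to D(b(E,E)), \quad D(x) \to b(E,x), \quad E \to a .
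\]
The fragments derived from $S,B,C,D,E$ have the levels $6,5,4,3,0$.
\end{example}

A piece {\em covers} $|p|$ nodes of $t$, where $p$ is its fragment. Apart from the split node, these nodes are distributed
among the children of the piece. Hence every node of $t$ is the split node of exactly one piece, and two pieces cover
disjoint sets unless one is an ancestor of the other in the recursion tree.

\begin{lemma}\label{lem-pieces}
For every $j \geq 0$, at most $2n/2^j$ pieces have a size in $[2^j,2^{j+1})$.
\end{lemma}

\begin{proof}
Such a piece has level $2j$ or $2j+1$ and covers at least $2^j$ nodes. By Lemma~\ref{lem-level}, no piece is a proper ancestor of
a piece of the same level. So the pieces of any one level are pairwise disjoint.
\end{proof}

\subsection{Running time and space consumption of TreeSplit}

For a node $u$ of $t$ let $|u| = |t[u]|$, and let $|\bot| = 0$. We store a piece as a pair $(u,v)$. Here $u$ is its root, and $v$ is
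the node of $t$ at the position of its parameter, or $\bot$ if it has rank zero. The size of the piece is $|u|-|v|$.
Its large nodes are the nodes $w$ of $t[u]$ that satisfy
\begin{equation}\label{eq-large}
   2|w| > |u| + |v|
\end{equation}
and, if $v \neq \bot$, are ancestors of $v$. If $w$ is the split node, then the children of the piece are $(u,w)$, unless $w=u$, and one piece for
each child $c \neq v$ of $w$. The latter is $(c,v)$ if $c$ is an ancestor of $v$, and $(c,\bot)$ otherwise.

\begin{lemma}\label{lem-logspace}
The TSLP $\mc G_t$ can be computed in logspace.
\end{lemma}

\begin{proof}
By the above description, the split node and the children of a given piece can be computed in logspace.
For a node $z$ of $t$, let $P_z$ be the piece with split node $z$. To find it, start with the piece $t$ and move to the child that covers $z$
until $z$ is the split node; only the current pair has to be kept. Whether two pieces are copies of the same fragment is
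checked by traversing both in preorder. So we can compute the {\em name} of a piece, which is the first node $z$ in preorder such that $P_z$ is a copy
of the same fragment. Names serve as nonterminals. For every $z$ that is the name of $P_z$, we print the rule \eqref{eq-rule} for $P_z$.
\end{proof}

\begin{lemma}\label{lem-time}
The TSLP $\mc G_t$ can be computed in time $O(n)$.
\end{lemma}

\begin{proof}
{\em Finding the pieces.} A child $c$ of a node $w$ is {\em heavy} if $|c| > |w|/2$. No node has two heavy children, so the edges to heavy children
partition the nodes of $t$ into paths. In time $O(n)$ we compute all subtree sizes and store each path in an array.
Let $H(u)$ be the part of the path through $u$ that runs from $u$ downwards.

For every piece $(u,v)$, all large nodes lie on $H(u)$, and so does $v$ if $v \neq \bot$.
For $v = \bot$ this follows from \eqref{eq-large}, which makes every large node other than $u$ a heavy child. For $v \neq \bot$ the
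large nodes lie between $u$ and $v$, so it suffices to consider $v$. Here we use induction along the recursion tree:
a child of rank one of a piece $(u,v)$ is $(u,w)$ with $w$ large or $(c,v)$ with $c$ between $u$ and $v$, and both inherit the claim.

Sizes decrease along $H(u)$, and $v$ violates \eqref{eq-large}. So the split node of a piece $(u,v)$ of size $s$ is the last node of $H(u)$ that satisfies
\eqref{eq-large}, and it is among the first $s$ nodes of $H(u)$. Binary search finds it in time $O(1+\log s)$, which also suffices to compute the level of the piece.
By Lemma~\ref{lem-pieces} the total time for this is proportional to at most
\[
   \sum_{j \geq 0} \frac{2n}{2^j} \cdot (j+1) \;=\; 8n .
\]
The children of a piece are then listed in constant time each, because the child of the split node that leads to $v$ is its heavy child.

{\em Identifying equal pieces.} We number the distinct fragments by $1,2,\ldots$, treating the pieces level by level in increasing order;
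copies of one fragment have the same level. For a piece with the decomposition \eqref{eq-split} form the tuple $(f,a_0,\ldots,a_d)$, where $a_i$
is the number of $p_i$, or $0$ if $p_i = x$. These numbers are already known by Lemma~\ref{lem-level}. A fragment and its decomposition
determine each other, so two pieces are copies of the same fragment if and only if their tuples agree.
We sort the tuples of the current level, give a new number to each distinct tuple, and print its rule.
Each entry is written with a fixed number of digits in base $\lceil \sqrt n\, \rceil$. The tuples of all pieces together have fewer than $3n$ entries,
and there are $O(\log n)$ levels. So radix sort takes total time $O(n + \sqrt n \cdot \log n) = O(n)$.
\end{proof}

\subsection{Size of the TSLP produced by TreeSplit}

\begin{lemma}\label{lem-size}
The TSLP $\mc G_t$ has $O\big(\frac{n}{\log_\sigma n}\big)$ nonterminals and depth at most $2 \log n + 1$.
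\end{lemma}

\begin{proof}
Let $k = \frac14 \log_{\sigma+1} n$. By Lemma~\ref{lem-count}, at most $2\sqrt n$ nonterminals belong to fragments of size at most $k$.
By Lemma~\ref{lem-pieces}, the number of pieces of larger size is at most
\[
   \sum_{j \geq \lfloor \log k \rfloor} \frac{2n}{2^j} \;\leq\; \frac{8n}{k} .
\]
Together this is $2\sqrt n + 32n/\log_{\sigma+1} n \in O\big(\frac{n}{\log_\sigma n}\big)$.
The depth bound follows from Lemma~\ref{lem-level}, since $\ell(t) \leq 2\log n$ and levels are nonnegative integers.
\end{proof}

The right-hand side of \eqref{eq-rule} has size at most $r+2$. With Lemmas~\ref{lem-logspace} and~\ref{lem-time} we obtain:

\begin{corollary}\label{cor-monadic}
{\sf TreeSplit} computes, in time $O(n)$ and alternatively in logspace, a monadic TSLP for $t$ of size
$O\big(\frac{r \cdot n}{\log_\sigma n}\big)$ and depth at most $2\log n+1$.
\end{corollary}

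\subsection{Chomsky normal form}

\begin{theorem}\label{thm-main}
Let $t$ be a tree of size $n \geq 2$ with at most $\sigma$ different labels $(\sigma \geq 2)$, each of rank at most $r$.
One can compute in time $O(n)$, and alternatively in logspace, a TSLP for $t$ in Chomsky normal form of size
$O\big(\frac{r \cdot n}{\log_\sigma n}\big)$ and depth $O(r \cdot \log n)$ whose nonterminals have rank at most $r$.
In particular, for constant $r$ the size is $O\big(\frac{n}{\log_\sigma n}\big)$ and the depth is $O(\log n)$.
\end{theorem}

\begin{proof}
We assemble each right-hand side \eqref{eq-rule} of $\mc G_t$ one symbol at a time. Begin with a new nonterminal for $f(x_1,\ldots,x_d)$, with a rule of shape \eqref{eq-cnf1}.
For $i = d,\ldots,1$ with $p_i \neq x$, add a nonterminal that substitutes $A_{p_i}$ into the $i^{\mathrm{th}}$ argument of the previous one.
If $p_0 \neq x$, add one more that substitutes the previous one into $A_{p_0}$. These rules have shape \eqref{eq-cnf2}, and the last nonterminal of the sequence takes the
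role of $A_p$.

One rule is thereby replaced with at most $d+2 \leq r+2$ rules of size at most two, and all ranks are at most $\max\{d,1\} \leq r$.
The bounds on size and depth now follow from Lemma~\ref{lem-size}. The replacement takes time $O(d+1)$ and needs only a constant number of counters,
so the time and space bounds of Lemmas~\ref{lem-logspace} and~\ref{lem-time} are preserved.
\end{proof}

\section{Arithmetical Circuits}\label{sec-circuits}

An {\em arithmetical formula} is a tree over the binary symbols $+$ and $\cdot$, the constants $0$ and $1$, and variables $y_1,\ldots,y_m$; we take $m \geq 2$.
An {\em arithmetical circuit} is a directed acyclic graph of gates over the same symbols, with one output gate. Its size is the number of gates, and its depth is the
length of a longest path. Semirings need not be commutative. The following consequence is also due to \cite{GHJLN17}, and
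we use the same representation of contexts by three coefficients.

\begin{theorem}\label{thm-circuit}
From an arithmetical formula of size $n \geq 2$ with $m$ variables one can compute, in linear time and alternatively in logspace, a circuit of
size $O\big(\frac{n \cdot \log m}{\log n}\big)$ and depth $O(\log n)$ that evaluates to the same noncommutative polynomial over every semiring.
\end{theorem}

\begin{proof}
Apply Corollary~\ref{cor-monadic} to the formula $t$, with $r=2$ and $\sigma = m+4$. We represent a fragment of rank zero by one gate that computes its value,
and a context by three gates $(a,b,c)$ such that the context computes the map $x \mapsto axb+c$. The context $x$ is represented by $(1,1,0)$.
Suppose that the contexts $q$ and $q'$ are represented by $(a,b,c)$ and $(a',b',c')$, and the tree $s$ by the gate $g$. Distributivity gives the following representations:
\[
\begin{array}{c|c|c|c|c}
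 q+s,\ s+q & q \cdot s & s \cdot q & q(q') & q(s) \\ \hline
 (a,\,b,\,c+g) & (a,\,bg,\,cg) & (ga,\,b,\,gc) & (aa',\,b'b,\,ac'b+c) & agb+c
\end{array}
\]
A leaf symbol, and the sum or product of two trees, need one gate. So for each rule \eqref{eq-rule}, a constant number of new gates compute the
representation of $p$ from those of its factors (a mere copy of a gate $g$ is written as $g+0$). The output gate is the one for $t$.
Size and depth grow by a constant factor. Each rule is translated on its own, which is possible in linear time and in logspace.
\end{proof}

\section{Future work}

The algorithm of \cite{GL19} works in $\mathsf{TC}^0$, whereas the descent in Lemma~\ref{lem-logspace} is sequential.
We do not know whether the particular grammar $\mc G_t$ can be computed in $\mathsf{TC}^0$ from a term for $t$.
If so, the analysis given here would extend to that setting as well.

\begin{thebibliography}{99}

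\bibitem{AHU74}
A.~V. Aho, J.~E. Hopcroft, and J.~D. Ullman.
{\em The Design and Analysis of Computer Algorithms}. Addison-Wesley, 1974.

\bibitem{BGLW15}
P.~Bille, I.~L. G{\o}rtz, G.~M. Landau, and O.~Weimann.
Tree compression with top trees. {\em Information and Computation}, 243:166--177, 2015.

\bibitem{Brent74}
R.~P. Brent.
The parallel evaluation of general arithmetic expressions. {\em Journal of the ACM}, 21(2):201--206, 1974.

\bibitem{BFPO01}
G.~S. Brodal, R.~Fagerberg, C.~N.~S. Pedersen, and A.~\"Ostlin.
The complexity of constructing evolutionary trees using experiments. In {\em Proceedings of ICALP 2001}.

\bibitem{BLM08}
G.~Busatto, M.~Lohrey, and S.~Maneth.
Efficient memory representation of XML document trees. {\em Information Systems}, 33:456--474, 2008.

\bibitem{DG18}
B.~Dudek and P.~Gawrychowski.
Slowing down top trees for better worst-case bounds. arXiv:1801.01059, 2018.

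\bibitem{GHJLN17}
M.~Ganardi, D.~Hucke, A.~Je\.z, M.~Lohrey, and E.~Noeth.
Constructing small tree grammars and small circuits for formulas.
{\em Journal of Computer and System Sciences}, 86:136--158, 2017. arXiv:1407.4286.

\bibitem{GJL21}
M.~Ganardi, A.~Je\.z, and M.~Lohrey.
Balancing straight-line programs. {\em Journal of the ACM}, 68(4), 2021. arXiv:1902.03568.

\bibitem{GL19}
M.~Ganardi and M.~Lohrey.
A universal tree balancing theorem. {\em ACM Transactions on Computation Theory}, 11(1), 2019. arXiv:1704.08705.

\bibitem{HLN14}
D.~Hucke, M.~Lohrey, and E.~Noeth.
Constructing small tree grammars and small circuits for formulas. In {\em Proceedings of FSTTCS 2014}.

\bibitem{KYNC00}
J.~C. Kieffer, E.-H. Yang, G.~J. Nelson, and P.~Cosman.
Universal lossless compression via multilevel pattern matching.
{\em IEEE Transactions on Information Theory}, 46(4):1227--1245, 2000.

\bibitem{LRS17}
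M.~Lohrey, C.~P. Reh, and K.~Sieber.
Optimal top dag compression. arXiv:1712.05822, 2017.

\end{thebibliography}

\end{document}
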